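# Sharp resolvent estimates for the Robin problem on a highly oscillating boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an elliptic operator in a strip whose boundary oscillates with period $\varepsilon$ and amplitude $\eta\ge\varepsilon$ and carries a nonnegative Robin coefficient. We find the sharp rate of $L^2\to H^1$ resolvent convergence when the coefficient is positive or vanishes like a power. The exponent of $\varepsilon/\eta$ is twice the one obtained by Borisov, Cardone, Faella and Perugia. We also settle their conjecture on a mixed Dirichlet–Neumann limit: it holds if $\eta^2/\varepsilon\to0$ and can fail otherwise. Finally, we construct an explicit effective Robin condition and estimate its error with no assumption on the zeros of the coefficient.

## 1. Introduction

### Setting

Let $\Omega=\mathbb R\times(0,d)$. Let $b\in C^1(\mathbb R)$ be $1$-periodic and nonconstant, normalized so that $0\le b\le1$. For small $\eta$ and $0<\varepsilon\le\eta$ put
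$$h(x_1)=\eta b(x_1/\varepsilon),\qquad \lambda=\eta/\varepsilon,\qquad \Omega_\varepsilon=\{h(x_1)<x_2<d\}.$$
For $G\subset\Omega$ let
$$t_G(u,\varphi)=\int_G A\nabla u\cdot\nabla\bar\varphi+(B\cdot\nabla u)\bar\varphi+u\,\overline{B\cdot\nabla\varphi}+(A_0-i)u\bar\varphi .$$
Here $A$ is Hermitian and uniformly positive, $A$ and $B$ have complex entries in $W^{1,\infty}(\Omega)$, and $A_0\in L^\infty(\Omega)$ is real. All solutions and test functions vanish on $x_2=d$.

Let $0\le a\in W^{1,\infty}(\Omega)$ and $W=a(x_1,h)\sqrt{1+h'^2}$. Write $\varphi^\flat(x_1)$ for the trace of $\varphi$ on the lower boundary. For $f\in L^2(\Omega)$, the Robin resolvent $u_\varepsilon=R_\varepsilon f\in H^1(\Omega_\varepsilon)$ is defined by
$$t_{\Omega_\varepsilon}(u_\varepsilon,\varphi)+\int_{\mathbb R}Wu_\varepsilon^\flat\overline{\varphi^\flat}\,dx_1=(f,\varphi)_{\Omega_\varepsilon}\quad\text{for all }\varphi. \tag{1}$$

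Put $N=\{x_1:a(x_1,0)=0\}$. Let $R_0$ be the resolvent defined by $t_\Omega$ on the functions with $\varphi^\flat=0$ a.e. outside $N$. Thus $R_0$ has the Neumann condition on $N$ and the Dirichlet condition elsewhere. We use the norm
$$\|S\|_*=\sup\{\|Sf\|_{H^1(\Omega_\varepsilon)}:\|f\|_{L^2(\Omega)}\le1\}.$$
Constants in $\lesssim$ and $\asymp$ are independent of $\varepsilon,\eta,f$. A set is *separated* if the distances between its distinct points have a positive lower bound.

### Known results

Dirichlet limits of Robin problems on highly oscillating boundaries were studied in [2, 3, 4]. To my knowledge, the best operator estimates for $\lambda\to\infty$ are those of Borisov, Cardone, Faella and Perugia [1, Theorems 1.4 and 1.5]. If $a\ge c>0$, then
$$\|R_\varepsilon-R_0\|_*\lesssim\eta^{1/2}+\lambda^{-1/2}. \tag{2}$$
If, for small $\alpha$, one has $a>\alpha$ when $x_1$ lies outside the $\mu(\alpha)$-neighbourhood of a separated set, with $\mu(\alpha)\to0$, then
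$$\|R_\varepsilon-R_0\|_*\lesssim\eta^{1/2}+(\lambda\alpha)^{-1/2}+\mu^{1/2}|\ln\mu|^{1/2}. \tag{3}$$
That paper asserts that $\lambda^{-1/2}$ in (2) is sharp. It leaves open the sharpness of $\eta^{1/2}$ and of (3). It also conjectures convergence to the mixed problem $R_0$ when $N$ contains intervals.

Later work of Borisov and Suleimanov [5, 6, 7] treats very general nonperiodic boundaries, with Dirichlet, Neumann, mixed or alternating conditions prescribed on the rough boundary. It does not cover (1). For large Robin coefficients on a fixed boundary, see [8, 9].

### New results

We say that **(P)** holds if $\partial N$ is separated, $N\ne\mathbb R$, and, for some $p\ge1$,
$$a(x)\asymp\min\{1,\operatorname{dist}(x_1,N)\}^p\quad\text{for small }x_2 .$$
For $N=\emptyset$ this means $a\asymp1$. Put $\ell=\lambda^{-1/(p+1)}$.

**Theorem 1 (sharp rates).** *Assume (P). For small $\eta$ and large $\lambda$,*
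$$\|R_\varepsilon-R_0\|_*\lesssim\begin{cases}\eta^{1/2}+\lambda^{-1}&\text{(I) if }N=\emptyset,\\ \eta^{1/2}+\ell\,|\ln\ell|^{1/2}&\text{(II) if }N\text{ is nonempty and discrete},\\ \eta^{1/2}|\ln\eta|^{1/2}+\ell^{1/2}&\text{(III) if }N\text{ contains an interval}.\end{cases}$$
*In cases I and II the reverse inequality holds for every operator and all admissible $a,b$. In case III it holds for the Laplacian and all admissible $a,b$.*

For quadratic zeros, the term $\lambda^{-1/6}(\ln\lambda)^{1/3}$ of [1] becomes $\lambda^{-1/3}(\ln\lambda)^{1/2}$.

Case I shows that $\eta^{1/2}$ in (2) is sharp and that $\lambda^{-1/2}$ is not. The sharpness argument in [1] bounds from below the sum of the $H^1$ energy and the boundary energy, rather than the $H^1$ energy alone.

Next put
$$\kappa=\lambda\sup\{a(x):x_1\in\operatorname{int}N,\ 0\le x_2\le\eta\},$$
with $\sup\emptyset=0$. Since $a$ is Lipschitz, $\kappa\lesssim\eta^2/\varepsilon$.

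**Theorem 2 (the conjecture).** *Suppose that $a(\cdot,0)$ has a positive lower bound on $\{\operatorname{dist}(\cdot,N)\ge s\}$ for each $s>0$. Let $\eta\to0$ and $\lambda\to\infty$.*

*(a) If $\partial N$ is separated and $\kappa\to0$, then $\|R_\varepsilon-R_0\|_*\to0$. This applies whenever $\eta^2/\varepsilon\to0$, and in every regime if $a$ vanishes above $N$.*

*(b) If $N$ is an arbitrary compact set and $\eta^2/\varepsilon\to0$, then $\|R_\varepsilon-R_0\|_*\to0$.*

*(c) If $\operatorname{int}N\neq\emptyset$ and $\eta^2/\varepsilon\ge c>0$, then convergence to $R_0$ fails for the coefficient $a(x_1,0)+x_2$, even for a fixed $f$.*

Finally define
$$V(x_1)=\int_0^1a(x_1,\eta b(t))\sqrt{1+\lambda^2b'(t)^2}\,dt,\qquad \beta=\min\{V,1/\eta\}.$$
Let $R_\beta$ be given by (1) with $(\Omega_\varepsilon,W)$ replaced by $(\Omega,\beta)$.

**Theorem 3 (effective condition).** *For every $0\le a\in W^{1,\infty}(\Omega)$, small $\eta$, and $0<\varepsilon\le\eta$,*
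$$\|R_\varepsilon-R_\beta\|_*\lesssim(\eta^3/\varepsilon)^{1/4}.$$
*Under (P), this norm is $O(\eta^{1/2})$ in cases I and II and $O(\eta^{1/2}|\ln\eta|^{1/2})$ in case III, uniformly in $\varepsilon\in(0,\eta]$.*

We use the standard local $H^2$ estimates for coercive forms with Lipschitz coefficients and Dirichlet or conormal data [10, Ch. 4]. Cutting off in the boundary layer is taken from [1]. The domain variation in Lemma 4 follows the translation method of Savaré [11]. The corrector in Section 6 adapts the usual first term of a large-coupling expansion.

## 2. Cell inequalities

We treat the *rough problem* $(\Omega_\varepsilon,W)$ and the *flat problem* $(\Omega,\beta)$ together. In either one, denote the volume form by $t$ and the boundary form by $\sigma$. Put $E(\varphi)=\|\varphi\|_{H^1}^2+\sigma(\varphi,\varphi)$. Taking real and imaginary parts gives
$$E(\varphi)\lesssim|t(\varphi,\varphi)+\sigma(\varphi,\varphi)|, \tag{4}$$
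uniformly over nonnegative boundary weights. In particular, solutions satisfy $E(u)\lesssim\|f\|^2$. We write $F(u)=A\nabla u+\bar Bu$, with components $F_1,F_2$.

Let $\delta=\varepsilon\lceil\lambda\rceil\in[\eta,2\eta]$ and $L=\mathbb R\times(0,2\delta)$. Choose $t_0$ with $b(t_0)=\max b$. The *cells* are the intervals $I_k=[\xi_k,\xi_{k+1})$, where $\xi_k=\varepsilon t_0+k\delta$.

Let $Q_k$ be the part of $I_k\times(0,2\delta)$ in the domain of $\varphi$. Let $\varphi_k$ be the mean of $\varphi$ over $I_k\times(\delta,2\delta)$, and put $G_k(\varphi)=\|\nabla\varphi\|_{L^2(Q_k)}$. Integration along vertical segments and Poincaré's inequality on rectangles give
$$\int_{I_k}\sup_{x_2:\,x\in Q_k}|\varphi-\varphi_k|^2dx_1\lesssim\delta G_k^2,\qquad|\varphi_k-\varphi_{k+1}|\lesssim G_k+G_{k+1}. \tag{5}$$
The one-dimensional Sobolev inequality gives
$$\|\varphi^\flat\|_{L^2}^2+\delta^{-1}\sum_k\|\varphi\|^2_{L^2(Q_k)}+\delta\sum_k|\varphi_k|^2\lesssim\|\varphi\|_{H^1}^2. \tag{6}$$
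By (5), any weight with $0\le w\le\mu/\delta$ on $I_k$ satisfies
$$|\varphi_k|^2\int_{I_k}w\lesssim\int_{I_k}w|\varphi^\flat|^2+\mu G_k^2. \tag{7}$$

Let $E_k(\varphi)$ be $G_k^2$ plus the contribution of $I_k$ to $\sigma(\varphi,\varphi)$. In both problems,
$$a\ge\alpha>0\text{ on }I_k\times[0,\eta]\quad\Longrightarrow\quad|\varphi_k|^2\lesssim\Big(1+\frac1{\alpha\lambda\delta}\Big)E_k(\varphi). \tag{8}$$
To see this, apply (7) with $w=\alpha\lambda|b'(x_1/\varepsilon)|\le W$, or with $w=c\min\{\alpha\lambda,1/\eta\}\le\beta$.

Freezing the first argument of $a$ on each period gives the first of the following estimates. The second is immediate from the definition of $V$.
$$\Big|\int_{I_k}(W-V)\Big|\lesssim\delta\varepsilon\lambda=\delta\eta,\qquad|V'|\lesssim\lambda. \tag{9}$$

Define $\tilde\varphi\in H^1(\Omega)$ to equal $\varphi$ for $x_2>\delta$ and $\varphi(x_1,2\delta-x_2)$ for $x_2<\delta$. Then $\|\tilde\varphi\|_{H^1}\lesssim\|\varphi\|_{H^1}$.

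For a set $Y\subset\mathbb R$, put
$$Z_Y(x)=1-\big(1-\operatorname{dist}(x_1,Y)/\delta\big)_+\min\{1,(2-x_2/\delta)_+\}.$$
This function vanishes on $Y\times[0,\delta]$, equals $1$ outside $L$, and satisfies $|\nabla Z_Y|\lesssim1/\delta$.

In Sections 3–6 we take $\|f\|_{L^2(\Omega)}\le1$.

## 3. The limit problem

Let $D=\overline{\mathbb R\setminus N}$, and let $X$ be a separated set with $\partial N\subset X\subset D$. In the theorems we use $X=\partial N$. Fix $r_0>0$ smaller than one hundredth of each of $1$, $d$ and the separation of $X$. Put
$$O_s=\{x\in\Omega:\operatorname{dist}(x,X\times\{0\})<s\},\qquad r(x)=\min\{r_0,\operatorname{dist}(x,X\times\{0\})\},$$
and $r(x_1)=r(x_1,0)$. For $s\le4r_0$, the set $O_s$ is a disjoint union of half-discs. Each has at least one horizontal radius outside $N$.

Define
$$\gamma(s)=s|\ln s|,\quad\Theta_0^2=\eta\qquad\text{if }\operatorname{int}N=\emptyset,$$
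$$\gamma(s)=1,\quad\Theta_0^2=\eta|\ln\eta|\qquad\text{otherwise}.$$
Sums over $s$ run over the dyadic values $s_j=2^{-j}r_0$, $j\ge0$.

**Lemma 4.** *Let $u_0=R_0f$ and $U(x_1)=\sup_{0<x_2<r(x_1)}|\nabla u_0(x)|$. For $0<s\le r_0$,*
$$\|u_0\|^2_{H^1(O_s)}\lesssim s\gamma(s),\qquad\int_{s/2<r(x_1)\le s}U^2\,dx_1\lesssim\gamma(s). \tag{10}$$
*Moreover,*
$$\|u_0\|_{H^1(L)}+\|(1-Z_D)u_0\|_{H^1(\Omega)}\lesssim\Theta_0. \tag{11}$$

*Proof.* Since $u_0$ vanishes on a radius of each half-disc,
$$\|u_0\|_{L^2(O_s)}\lesssim s\|\nabla u_0\|_{L^2(O_s)}. \tag{12}$$

If $\operatorname{int}N=\emptyset$, then $u_0$ solves the Dirichlet problem and $\|u_0\|_{H^2}\lesssim1$. On each half-disc of radius $r_0$ we have $\|v\|_{L^q}\lesssim q^{1/2}\|v\|_{H^1}$ for $q\ge2$. Take $v=\nabla u_0$ and $q=|\ln s|$. Hölder's inequality and summation over the half-discs give the first estimate in (10).

Now suppose $\operatorname{int}N\ne\emptyset$. For large $c$, the form $t'=t_\Omega+(c+i)(\cdot,\cdot)$ is Hermitian and coercive. The function $u_0$ minimizes
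$$\mathcal J(v)=t'(v,v)-2\operatorname{Re}(f+(c+i)u_0,v)$$
among functions whose trace vanishes on $D$. Let $v_s$ be the minimizer among functions whose trace vanishes on the closed $s$-neighbourhood $D_s$ of $D$.

Choose a smooth $\theta(x_1)$ with $|\theta|\le1$ and $|\theta'|\le1/(2r_0)$. Require $\theta=1$ within distance $r_0$ of the left endpoints of the components of $D$, and $\theta=-1$ within distance $r_0$ of the right endpoints. Then $T_s(x)=(x_1+s\theta(x_1),x_2)$ is a diffeomorphism taking $D_s\times\{0\}$ onto $D\times\{0\}$.

We have $\mathcal J(u_0\circ T_s)-\mathcal J(u_0)\lesssim s$. For the terms containing $A$ or $B$, this follows by changing variables. For the others, use $\|u_0\circ T_s-u_0\|_{L^2}\lesssim s$. Hence
$$\|v_s-u_0\|_{H^1}^2\lesssim\mathcal J(v_s)-\mathcal J(u_0)\lesssim s.$$

The difference $w_j=v_{s_j}-v_{s_{j-1}}$ therefore has $H^1$ norm $O(s_j^{1/2})$. In $O_{s_j}$ it solves the homogeneous equation and vanishes on the flat boundary. The rescaled $H^2$ estimate and the embedding $H^1\subset L^8$ give, for $s\le s_j/2$,
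$$\|\nabla w_j\|_{L^2(O_s)}\lesssim(s/s_j)^{3/4}\|\nabla w_j\|_{L^2(O_{s_j})}\lesssim s^{3/4}s_j^{-1/4}.$$
Likewise $\|\nabla v_{s_0}\|_{L^2(O_s)}\lesssim s^{3/4}$.

We may assume $s\le r_0/2$. Choose $n$ with $s_n/4<s\le s_n/2$, and write
$$u_0=(u_0-v_{s_n})+\sum_{j=1}^nw_j+v_{s_0}.$$
Summing the bounds gives $\|\nabla u_0\|_{L^2(O_s)}\lesssim s^{1/2}$. This proves the first estimate in (10).

For the second, let $s<r_0$ and $\Pi=\{s/2<r(x_1)\le s\}\times(0,s)$. The boundary condition has a single type within distance $s/4$ of each component of $\Pi$. The rescaled $H^2$ estimate and (12) give
$$\int_{s/2<r\le s}U^2\lesssim s^{-1}\|\nabla u_0\|^2_{L^2(\Pi)}+s\|\nabla^2u_0\|^2_{L^2(\Pi)}\lesssim s^{-1}\|\nabla u_0\|^2_{L^2(O_{4s})}+s\lesssim\gamma(s).$$
For $s=r_0$, use the unscaled $H^2$ estimate away from $X$.

Finally, (6) and (10) yield
$$\|u_0\|^2_{H^1(L)}\lesssim\delta+\delta\gamma(\delta)+\delta\sum_{s\ge\delta}\gamma(s)\lesssim\Theta_0^2.$$
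To bound $u_0\nabla Z_D$, use the vertical Poincaré inequality above $D$. The rest of its support lies in $O_{3\delta}$, where (12) applies. ∎

We shall use the functional $g(\varphi)=t_\Omega(u_0,\varphi)-(f,\varphi)_\Omega$. If $\varphi$ vanishes on some $O_s$, or if $\operatorname{int}N=\emptyset$, Green's formula gives
$$g(\varphi)=-\int_{\mathbb R\setminus N}F_2(u_0)\bar\varphi\big|_{x_2=0}\,dx_1. \tag{13}$$

## 4. An energy estimate for any rate of vanishing

**Proposition 5.** *Let $2\eta\le\rho\le r_0/4$. Let $\omega>0$ be nondecreasing on $[\rho,r_0]$, with $\lambda\rho\,\omega(\rho)\ge1$. Suppose $a(x)\ge\omega(r(x_1))$ whenever $x_1\notin N$, $r(x_1)\ge\rho$ and $0\le x_2\le\eta$. Put*
$$\Theta^2=\Theta_0^2+\kappa^2+\rho\gamma(\rho)+\int_\rho^{r_0}\frac{\gamma(s)}{\lambda\omega(s)}\frac{ds}s .$$
*Then the solution $u$ of either the rough or the flat problem satisfies*
$$E(u-Z_Du_0)+\|u-u_0\|_{H^1}^2\lesssim\Theta^2,$$
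*with a constant independent of $\rho$ and $\omega$.*

*Proof.* Put $v=u-Z_Du_0$. Then
$$t(v,\varphi)+\sigma(v,\varphi)=\big[(f,\varphi)-t(Z_Du_0,\varphi)+g(\tilde\varphi)\big]-\sigma(Z_Du_0,\varphi)-g(\tilde\varphi).$$
The integrands in the bracket cancel outside $L$. By (6) and (11), the bracket is $O(\Theta_0\|\varphi\|_{H^1})$. The trace of $Z_Du_0$ vanishes over $D$, so the next term is $O(\kappa\|\varphi\|_{H^1})$. It remains to estimate $g(\tilde\varphi)$.

Let $M=\{x_1\notin N:r(x_1)\ge2\rho\}$. The cell containing a point $x_1\in M$ avoids $N$, and $r\ge r(x_1)/2$ on it. So (5) and (8) imply
$$\int_M\frac{|\tilde\varphi(x_1,0)|^2}{m(x_1)}dx_1\lesssim E(\varphi),\qquad m=\delta+\frac1{\lambda\omega(r/2)}\lesssim\rho. \tag{14}$$
Each half-disc of $O_{4\rho}$ has a boundary segment of length $\rho$ in $M$. Poincaré's inequality and (14) therefore give $\|\tilde\varphi\|^2_{L^2(O_{4\rho})}\lesssim\rho^2E(\varphi)$.

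Take a cutoff $\psi$ equal to $1$ on $O_{2\rho}$ and $0$ outside $O_{4\rho}$, with $|\nabla\psi|\lesssim1/\rho$. Then $\|\psi\tilde\varphi\|_{H^1}^2\lesssim E(\varphi)$, and (10) gives
$$|g(\psi\tilde\varphi)|^2\lesssim\big(\|u_0\|^2_{H^1(O_{4\rho})}+\rho^2\big)E(\varphi)\lesssim\rho\gamma(\rho)E(\varphi).$$
By (13) and (14), $|g((1-\psi)\tilde\varphi)|^2\lesssim E(\varphi)\int_MmU^2$. By (10),
$$\int_MmU^2\lesssim\sum_{s\ge2\rho}\gamma(s)\Big(\delta+\frac1{\lambda\omega(\max\{\rho,s/4\})}\Big)\lesssim\Theta^2.$$
Indeed, the terms containing $\delta$ sum to $O(\Theta_0^2)$. Each remaining term with $s<8\rho$ is $O(\rho\gamma(\rho))$. Each one with $s\ge8\rho$ is controlled by the part of the integral in $\Theta^2$ over $[s/8,s/4]$.

Now take $\varphi=v$ and apply (4) and (11). ∎

Under the hypotheses of (3), take $\omega\equiv\alpha$ and $\rho=\max\{2\eta,\mu,(\lambda\alpha)^{-1}\}$. The proposition then replaces $\mu^{1/2}|\ln\mu|^{1/2}$ in (3) by $\mu|\ln\mu|^{1/2}$.

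Under (P) we have $\kappa=0$. For large $\lambda$, take $\omega(s)=cs^p$ and $\rho=\max\{2\eta,C\ell\}$. Evaluating the integral gives
$$\Theta^2\lesssim\begin{cases}\eta+\ell^2|\ln\ell|&\text{in case II with }p>1,\\ \eta+\ell^2|\ln\ell|^2&\text{in case II with }p=1,\\ \eta|\ln\eta|+\ell&\text{in case III}.\end{cases} \tag{15}$$

## 5. The effective Robin condition

In this section $u=R_\beta f$ and $\Lambda^2=\eta\,(1+\|\beta u^\flat\|_{L^2(\mathbb R)}^2)$.

**Lemma 6.** $\|u\|_{H^1(L)}\lesssim\Lambda$.

*Proof.* Consider the problem $t_\Omega(v,\varphi)=(f,\varphi)+\int q\overline{\varphi^\flat}$. Its solution map is bounded from $L^2\times H^{-1/2}$ to $H^1$, and from $L^2\times H^{1/2}$ to $H^2$. By interpolation, the norm of $\nabla v$ in $L^2((0,d);H^{1/2}(\mathbb R))$ is $O(\|f\|+\|q\|_{L^2})$. The same holds for $F(v)$, since $A$ and $B$ are Lipschitz.

We have $\partial_2(\partial_1v)=\partial_1(\partial_2v)$, and the equation bounds $\partial_2F_2+\partial_1F_1$ in $L^2$. So the $x_2$-derivatives of $\partial_1v$ and $F_2$ obey the same bound in $L^2((0,d);H^{-1/2}(\mathbb R))$.

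The space $L^2(H^{1/2})\cap H^1(H^{-1/2})$ embeds in $C([0,d];L^2)$ [12, Ch. 1, Theorem 3.1]. Since $A_{22}\ge c>0$, it follows that
$$\sup_{x_2}\|\nabla v(\cdot,x_2)\|_{L^2}\lesssim\|f\|+\|q\|_{L^2}.$$
Take $q=-\beta u^\flat$, integrate over $0<x_2<2\delta$, and use (6). ∎

**Lemma 7.** *We have $\|u_\varepsilon-u\|_{H^1(\Omega_\varepsilon)}\lesssim\Lambda+\tau^{1/2}$, where $\tau=\lambda\eta^2$ in general and $\tau=0$ under (P).*

*Proof.* Let $\mu_k$ and $\nu_k$ be the supremum and infimum of $a$ over $I_k\times[0,\eta]$, each multiplied by $\delta(1+\lambda\max|b'|)$. On $I_k$ we have $W,V\le\mu_k/\delta$ and $V\gtrsim\nu_k/\delta$.

There is a constant $K$ such that
$$\mu_k\le K\big(\max_{|j-k|\le2}\nu_j+\tau\big). \tag{16}$$
In general this follows from the Lipschitz bound on $a$. Under (P), either $\mu_k=0$, or some cell $I_j$ with $|j-k|\le2$ is at distance at least $\delta$ from $N$. In the latter case $\sup_{I_k}\operatorname{dist}(\cdot,N)\le4\operatorname{dist}(I_j,N)$, which gives (16) with $\tau=0$.

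We may assume $\tau\le1/(2K)$, since otherwise the lemma follows from (4). Put $\hat\nu_j=\min\{1,\nu_j\}$, so that $\beta\gtrsim\hat\nu_j/\delta$ on $I_j$. Let $\varphi$ be a test function on $\Omega_\varepsilon$. From (8), (5) and Lemma 6,
$$\sum_j\hat\nu_j|\varphi_j|^2\lesssim E(\varphi),\qquad\sum_j\hat\nu_j^2|u_j|^2\lesssim\Lambda^2. \tag{17}$$

Call $I_k$ *heavy* if $\mu_k>1$. Let $Y$ be the union of the heavy cells, and put $Z=Z_Y$. Let $S$ index the heavy cells and their neighbours. By (16), each $k\in S$ is within distance $3$ of an index $j$ with $\hat\nu_j\gtrsim1$. Thus (5) and (17) give
$$\sum_{k\in S}|\varphi_k|^2\lesssim E(\varphi),\qquad\sum_{k\in S}|u_k|^2\lesssim\Lambda^2. \tag{18}$$
Using (5) again,
$$\|(1-Z)u\|_{H^1(\Omega)}\lesssim\Lambda,\qquad\|Z\tilde\varphi\|_{H^1(\Omega)}^2\lesssim E(\varphi). \tag{19}$$

Put $v=u_\varepsilon-Zu$. Test the rough equation with $\varphi$ and the flat equation with $Z\tilde\varphi$, and subtract. The volume integrands cancel outside $L$. By (6), (19) and Lemma 6,
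$$|t_{\Omega_\varepsilon}(v,\varphi)+\sigma(v,\varphi)|\lesssim\Lambda E(\varphi)^{1/2}+\sum_k|\Delta_k|,$$
where
$$\Delta_k=\int_{I_k}Z(x_1,0)\Big[W\,(u\bar\varphi)(x_1,h)-\beta\,u(x_1,0)\bar\varphi(x_1,2\delta)\Big]dx_1 .$$

On heavy cells $\Delta_k=0$. On all other cells $\beta=V$ and $W,V\le1/\delta$. For $k\in S$, (5) therefore gives
$$|\Delta_k|\lesssim(|u_k|+G_k(u))(|\varphi_k|+G_k(\varphi)).$$
By (18), these terms sum to $O(\Lambda E(\varphi)^{1/2})$.

For $k\notin S$ we have $Z=1$ over $I_k$. Put $n_k=\int_{I_k}(W+V)\le2\mu_k\le2$. Expand $u$ and $\varphi$ about their means, and use (5), (9) and the Cauchy–Schwarz inequality:
$$|\Delta_k|\lesssim\delta\eta|u_k||\varphi_k|+(n_k\mu_k)^{1/2}|u_k|G_k(\varphi)+n_k^{1/2}G_k(u)|\varphi_k|+G_k(u)G_k(\varphi).$$
By (6), (7) and (9),
$$\sum_{k\notin S}n_k|\varphi_k|^2\lesssim E(\varphi),\qquad\sum_{k\notin S}n_k|u_k|^2\lesssim1.$$
Considering which term in (16) is larger, we also have $n_k\mu_k\lesssim\max_{|j-k|\le2}\hat\nu_j^2+\tau n_k$. With (5) and (17), this gives
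$$\sum_{k\notin S}n_k\mu_k|u_k|^2\lesssim\Lambda^2+\tau.$$
Consequently $\sum_k|\Delta_k|\lesssim(\Lambda+\tau^{1/2})E(\varphi)^{1/2}$. Take $\varphi=v$ and use (4) and (19). ∎

It remains to estimate the flux $\beta u^\flat$.

**Lemma 8.** *Let $J$ be an interval of length $s\le\frac12\min\{1,d\}$. Let $J^*$ be its concentric double, and put $\Pi=J^*\times(0,s)$. If $\sup_{J^*}\beta\lesssim\inf_{J^*}\beta+1/s$, then*
$$\int_J\beta^2|u^\flat|^2\lesssim s^{-1}e_J+s\|f\|_{L^2(\Pi)}^2,\qquad e_J=\|u\|^2_{H^1(\Pi)}+\int_{J^*}\beta|u^\flat|^2 .$$

*Proof.* If $\inf_{J^*}\beta\le1/s$, the claim is immediate. Otherwise $\beta\asymp\beta_0\ge1/s$ on $J^*$, for a constant $\beta_0$. Poincaré's inequality then gives
$$s^{-2}\|u\|^2_{L^2(\Pi)}+s^{-1}\|u^\flat\|^2_{L^2(J^*)}\lesssim e_J.$$

Take a smooth cutoff $\theta$ at scale $s$, equal to $1$ on $J\times\{0\}$ and supported in $J^*\times[0,s)$. The product rule and integration by parts give
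$$t_\Omega(\theta u,\varphi)+\sigma(\theta u,\varphi)=(f_1,\varphi)+\int q\overline{\varphi^\flat},$$
where $f_1$ is supported in $\overline\Pi$ and
$$\|f_1\|^2\lesssim\|f\|^2_{L^2(\Pi)}+s^{-2}e_J,\qquad\|q\|^2\lesssim s^{-1}e_J.$$

Let $v$ solve the Dirichlet problem in $\Omega$ with right side $f_1$. Then $\|v\|_{H^2}\lesssim\|f_1\|$. Since $\|v\|_{L^2(\Pi)}\le s\|\nabla v\|$, we also have $\|v\|_{H^1}\lesssim s\|f_1\|$. The multiplicative trace inequality gives $\|F_2(v)^\flat\|^2\lesssim s\|f_1\|^2$.

The function $w=\theta u-v$ has trace $(\theta u)^\flat$ and satisfies
$$t_\Omega(w,\varphi)+\sigma(w,\varphi)=\int(q+F_2(v)^\flat)\overline{\varphi^\flat}.$$
By (4), $\beta_0\|(\theta u)^\flat\|\lesssim\|q+F_2(v)^\flat\|$. Squaring proves the claim. ∎

**Proof of Theorem 3.** By (9), Lemma 8 applies to every interval of length $s=c\lambda^{-1/2}$. Summing over a partition of $\mathbb R$ gives $\|\beta u^\flat\|^2\lesssim\lambda^{1/2}$. Hence $\Lambda\lesssim(\lambda\eta^2)^{1/4}$. The general estimate follows from Lemma 7 if $\lambda\eta^2\le1$, and from (4) otherwise.

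Now assume (P). By Lemma 7, it suffices to show that $\|\beta u^\flat\|^2\lesssim1$ in cases I and II, and $\|\beta u^\flat\|^2\lesssim|\ln\eta|$ in case III. For bounded $\lambda$ this has just been proved. In case I, apply Lemma 8 with $s\asymp1$.

In the remaining cases take $\rho=\max\{2\eta,C\ell\}$, as in (15). We have $\beta=0$ on $N$, so Proposition 5 gives $\sigma(u,u)\lesssim\Theta^2$. On $\{r\le\rho\}$ we have $\beta\lesssim1/\rho$. This set therefore contributes $O(\Theta^2/\rho)$ to $\|\beta u^\flat\|^2$.

Cover $\{r>\rho\}\setminus N$ by Whitney intervals $J$ whose doubles have bounded overlap, avoid $N$, and satisfy $r\asymp|J|$ on $J^*$. On each $J^*$, the function $\beta\asymp\min\{\lambda r^p,1/\eta\}$ is comparable to a constant. Lemma 8, Proposition 5 and (10) give
$$\|\beta u^\flat\|^2\lesssim1+\frac{\Theta^2}\rho+\int_\Omega\frac{|\nabla u_0|^2+|u_0|^2}{r+\rho}\lesssim1+\frac{\Theta^2}\rho+\sum_{s\ge\rho}\gamma(s).$$
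By (15), this is $O(1)$ in case II and $O(|\ln\eta|)$ in case III. ∎

## 6. Upper bounds and the conjecture

### Upper bounds in Theorem 1

Proposition 5 and (15) settle case III and case II with $p>1$. They also settle case II with $p=1$ if $\ell\le\eta$.

In the remaining cases, Theorem 3 reduces the problem to estimating $w=R_\beta f-u_0$. Here $\|u_0\|_{H^2}\lesssim1$. Put $H=(1-x_2/d)F_2(u_0)$, so that $\|H\|_{H^1}\lesssim1$. For any bounded Lipschitz function $y$, (13) gives, in the flat problem,
$$t(w-yH,\varphi)+\sigma(w-yH,\varphi)=-t(yH,\varphi)+\int(1-\beta y^\flat)H^\flat\overline{\varphi^\flat}. \tag{20}$$

*Case I.* Take $y=1/\beta=\max\{\eta,1/V\}$. Since $V\asymp\lambda$ and $|V'|\lesssim\lambda$, we have $\|y\|_{W^{1,\infty}}\lesssim\eta+1/\lambda$. The last integral in (20) vanishes. By (4), $\|w\|_{H^1}\lesssim\eta+1/\lambda$.

*Case II with $p=1$ and $\ell=\lambda^{-1/2}>\eta$.* Take
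$$y=\max\Big\{\eta,\ \frac1{\max\{V(x_1),\,\lambda x_2,\,1/\ell\}}\Big\}.$$
The denominator is $\gtrsim\lambda(r(x)+\ell)$ and has Lipschitz constant $O(\lambda)$. Hence $y\le\ell$ and $|\nabla y|\lesssim\ell^2(r+\ell)^{-2}$. By (10),
$$\|yH\|_{H^1}^2\lesssim\ell^2+\sum_{s\ge\ell}\ell^4s^{-2}|\ln s|\lesssim\ell^2|\ln\ell|.$$

We have $0\le\beta y^\flat\le1$, with $\beta y^\flat=1$ outside $\{r\le C\ell\}$. Also $\beta\gtrsim1/\ell$ on $\{\ell\le r\le2\ell\}$. The trace and Poincaré inequalities on $O_{C\ell}$, together with (10), give
$$\int_{r\le C\ell}|H^\flat|^2\lesssim\ell|\ln\ell|,\qquad\int_{r\le C\ell}|\varphi^\flat|^2\lesssim\ell E(\varphi).$$
Now (20) and (4) give $\|w\|_{H^1}\lesssim\ell|\ln\ell|^{1/2}$. ∎

### Proof of Theorem 2

**(a)** Put
$$\omega(s)=\tfrac12\min\big\{1,\ \inf\{a(x_1,0):x_1\notin N,\ r(x_1)\ge s\}\big\}>0.$$
Fix $\rho\le r_0/4$. Since $a(x)\ge a(x_1,0)-Cx_2$, Proposition 5 applies for small $\eta$ and large $\lambda$. It gives $\limsup\|R_\varepsilon-R_0\|_*^2\lesssim\rho\gamma(\rho)$. Let $\rho\to0$.

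**(b)** By Theorem 3 we may replace $R_\varepsilon$ by $R_\beta$. Since $\lambda\eta\to0$, eventually
$$\beta=V=c_\lambda a(\cdot,0)+O(\lambda\eta),\qquad c_\lambda=\int_0^1\sqrt{1+\lambda^2b'^2}\to\infty.$$
By (4) we may also discard the $O(\lambda\eta)$ term.

So let $c_n\to\infty$ and $\|f_n\|\le1$. Let $u_n$ be the flat solution with coefficient $c_na(\cdot,0)$ and right side $f_n$. Put $v_n=R_0f_n$ and $w_n=u_n-v_n$. By (4),
$$\|w_n\|_{H^1}^2\lesssim|g_n(w_n)|,\qquad g_n=t_\Omega(v_n,\cdot)-(f_n,\cdot).$$
Take $\psi(x_1)\in C_c^\infty(\mathbb R)$ equal to $1$ near $N$. We have $\int a(\cdot,0)|w_n^\flat|^2\lesssim1/c_n$. Green's formula and the $H^2$ estimate away from $N$ therefore give $|g_n((1-\psi)w_n)|\lesssim c_n^{-1/2}$.

Pass to a subsequence on which $f_n$, $v_n$, $w_n$ converge weakly to $f$, $v=R_0f$, $w$. Then $w^\flat=0$ outside $N$. By Rellich's theorem, $v_n$ and $w_n$ converge in $L^2$ on bounded sets. Testing the equation for $v_n-v_m$ with $\theta^2(v_n-v_m)$, where $\theta(x_1)$ is a cutoff, shows that $v_n$ converges in $H^1$ on bounded sets. Hence
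$$g_n(\psi w_n)\to t_\Omega(v,\psi w)-(f,\psi w)=0.$$
This applies to every subsequence, so $\|w_n\|_{H^1}\to0$.

**(c)** Choose a real $\psi\in C_c^\infty(\operatorname{int}N)$ and $f$ with $\psi u_0^\flat\ne0$. This is possible because the range of $R_0$ is dense in its form domain. Suppose $\|u_\varepsilon-u_0\|_{H^1(\Omega_\varepsilon)}\to0$. Testing (1) with $\psi^2u_\varepsilon$ gives
$$\sigma(\psi u_\varepsilon,\psi u_\varepsilon)\to(f,\psi^2u_0)-t_\Omega(u_0,\psi^2u_0)=0.$$
But $W\ge c\,(b|b'|)(x_1/\varepsilon)$, and $\int_0^1b|b'|>0$. By (5) and (7),
$$\|\psi u_\varepsilon(\cdot,2\delta)\|_{L^2}^2\lesssim\sigma(\psi u_\varepsilon,\psi u_\varepsilon)+\delta\to0.$$
The left side tends to $\|\psi u_0^\flat\|^2>0$, a contradiction. ∎

For example, let $a=x_2$ and $\eta^2/\varepsilon\to k\in(0,\infty)$. The conjectured limit is the Neumann problem. By Theorem 3, the actual limit is the Robin problem with coefficient $k\int_0^1b|b'|$.

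## 7. Lower bounds in Theorem 1

Put $e=\|R_\varepsilon-R_0\|_*$. In each step we specify $u_0=R_0f$ with $\|f\|\lesssim1$. Then $w=u_\varepsilon-u_0$ satisfies $\|w\|_{H^1(\Omega_\varepsilon)}\lesssim e$, and
$$t_{\Omega_\varepsilon}(w,\varphi)+\sigma(u_\varepsilon,\varphi)=P(\varphi):=(f,\varphi)_{\Omega_\varepsilon}-t_{\Omega_\varepsilon}(u_0,\varphi). \tag{21}$$
If $\varphi$ is real, smooth on $\overline\Omega$, and compactly supported away from $X\times\{0\}$, then (6), (11) and (13) give
$$P(\varphi)=\int F_2(u_0)\varphi\big|_{x_2=0}\,dx_1+O(\Theta_0\|\varphi\|_{H^1(\Omega)}). \tag{22}$$

For $\zeta\in C_c^\infty(-\infty,\max b)$, let $\zeta^{(k)}$ equal $\zeta(x_2/\eta)$ on $Q_k$ and $0$ elsewhere in $\Omega_\varepsilon$. The lines $x_1\in\varepsilon(t_0+\mathbb Z)$ meet $\Omega_\varepsilon$ only above height $\eta\max b$. Hence $\zeta^{(k)}\in H^1(\Omega_\varepsilon)$, with norm $O(1)$.

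### Step 1. The term $\eta^{1/2}$ in cases I and II

Fix a compact interval $J$ disjoint from $N$. Take $u_0=x_2\psi$, where $\psi$ is a smooth cutoff equal to $1$ near $J\times\{0\}$.

For $\zeta\ge0$ set
$$q(\zeta)=\frac{\int_0^1\zeta(b)\,dt}{\int_0^1|b'|\zeta(b)\,dt}.$$
Fix a nonzero $\zeta_2\ge0$ in $C_c^\infty(\min b,\max b)$. Choose a smooth $\zeta_1\ge0$, positive at $\min b$, with support strictly below that of $\zeta_2$ and so close to $\min b$ that $q(\zeta_1)\ge2q(\zeta_2)$. This is possible because $b'$ is continuous and vanishes wherever $b=\min b$.

For $I_k\subset J$, define
$$S_j=\frac{\sigma(1,\zeta_j^{(k)})}{\lambda\delta}=a(\xi_k,0)\int_0^1|b'|\zeta_j(b)\,dt+O(\eta+\lambda^{-1}),\qquad\varphi=\frac{\zeta_1^{(k)}}{S_1}-\frac{\zeta_2^{(k)}}{S_2}.$$
Then $\sigma(1,\varphi)=0$. Since $u_0=x_2$ on $Q_k$, the gap between the two supports gives $-\sigma(u_0,\varphi)\gtrsim\lambda\delta\eta$. Also,
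$$P(\varphi)=-A_{22}(\xi_k,0)\int_{Q_k}\partial_2\varphi+O(\delta^2)=\delta\,\frac{A_{22}(\xi_k,0)}{a(\xi_k,0)}\big(q(\zeta_1)-q(\zeta_2)+O(\eta+\lambda^{-1})\big).$$
Thus (21) and (5) give
$$\delta(1+\lambda\eta)\lesssim|P(\varphi)-\sigma(u_0,\varphi)|=|t_{\Omega_\varepsilon}(w,\varphi)+\sigma(w-w_k,\varphi)|\lesssim(1+\lambda\delta)\|w\|_{H^1(Q_k)}.$$
So $\|w\|_{H^1(Q_k)}\gtrsim\delta$. Summing the squares over the $\asymp1/\delta$ cells in $J$ gives $e^2\gtrsim\eta$.

### Step 2. The term $\lambda^{-1}$ in case I

Keep the same $u_0$. Fix a smooth bump $\varphi\ge0$ supported where $\psi=1$, with nonzero trace on $x_2=0$. By (22), $|P(\varphi)|\gtrsim1$. By (6), $\|u_\varepsilon^\flat\|\lesssim e+\eta$. Hence (21) gives $1\lesssim\lambda(e+\eta)$. Step 1 gives $\eta\lesssim e$, so $e\gtrsim\lambda^{-1}$.

### Step 3. The term $(\eta|\ln\eta|)^{1/2}$ in case III

Here the operator is the Laplacian. After a translation and possibly a reflection, we may assume that $0\in X$, that $(-r_0,0)\subset N$, and that $(0,r_0)\cap N=\emptyset$. The phase $t_0$ plays no role in the estimates. Take
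$$u_0=\psi(|x|)\operatorname{Im}\sqrt{x_1+ix_2}, \tag{23}$$
where $\psi$ is smooth, equals $1$ on $[0,2r_0]$ and vanishes beyond $3r_0$. This function satisfies the mixed boundary conditions, and $f=(-\Delta-i)u_0$ is bounded.

For $I_k\subset(-r_0,-\delta)$, use
$$\varphi=\varepsilon\,\{x_1/\varepsilon-t_0\}\,\zeta_2^{(k)},$$
where the braces denote the fractional part. The lines where this factor jumps do not meet the support of $\zeta_2^{(k)}$. Thus $\varphi\in H^1(\Omega_\varepsilon)$, with
$$\partial_1\varphi=\zeta_2^{(k)},\qquad|\partial_2\varphi|\lesssim1/\lambda,\qquad|\varphi|\lesssim\varepsilon.$$

On $Q_k$ we have $-\partial_1u_0\asymp|\nabla u_0|\asymp|\xi_k|^{-1/2}$, and $\int\zeta_2^{(k)}\asymp\delta^2$. For large $\lambda$ it follows that $|P(\varphi)|\gtrsim\delta^2|\xi_k|^{-1/2}$.

By (P), the boundary term in (21) vanishes. Since $\|\varphi\|_{H^1}\lesssim\delta$, we obtain $\|w\|^2_{H^1(Q_k)}\gtrsim\delta^2/|\xi_k|$. Summing over these cells gives $e^2\gtrsim\eta|\ln\eta|$.

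### Step 4. The terms containing $\ell$

By Steps 1 and 3, $\Theta_0\lesssim e$. Again let $0\in X$ and $(0,r_0)\cap N=\emptyset$. In case III use (23). In case II use
$$u_0=-|\ln\ell|^{-1/2}\,\psi(|x|)\,x_2\ln(|x|^2+\ell^2).$$
This function satisfies $|\nabla u_0|\lesssim|\ln\ell|^{1/2}$ and $|\nabla^2u_0|\lesssim|\ln\ell|^{-1/2}(|x|+\ell)^{-1}$. Hence $\|u_0\|_{H^2}\lesssim1$.

For $0<x_1<\ell$, the flux $F_2(u_0)(x_1,0)$ is positive. It is comparable to $|\ln\ell|^{1/2}$ in case II and to $x_1^{-1/2}$ in case III.

We will fix first a large constant $K\ge8$, and then a small constant $\vartheta<1/(K+2)$. Put $s=\vartheta\ell$, and let
$$\Phi=s|\ln\ell|^{1/2}\ \text{ in case II},\qquad \Phi=s^{1/2}\ \text{ in case III}.$$
We must show $\Phi\lesssim e$. If $s<\delta$, this follows from $\Theta_0\lesssim e$. So assume $s\ge\delta$.

Choose a smooth $0\le\chi\le1$ that equals $1$ on $[-1,1]^2$ and is supported in $[-2,2]^2$. Put
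$$\chi_1(x)=\chi(x_1/s-3,\,x_2/s),\qquad\chi_2(x)=\chi(x_1/s-K,\,x_2/s).$$
By (P), and since $s\ge\eta\ge\varepsilon$,
$$\sigma(1,\chi_1)\lesssim\lambda s^{p+1},\qquad\sigma(1,\chi_2)\gtrsim K^p\lambda s^{p+1}.$$
On the line $x_2=0$ we also have $\int F_2(u_0)\chi_1\gtrsim\Phi$ and $\int F_2(u_0)\chi_2\lesssim\Phi$. These four constants are independent of $K$ and $\vartheta$.

Set
$$\varphi=\chi_1-\frac{\sigma(1,\chi_1)}{\sigma(1,\chi_2)}\,\chi_2,$$
so that $\sigma(1,\varphi)=0$ and $\|\varphi\|_{H^1(\Omega)}\lesssim1$. Fix $K$ so large that (22) gives $|P(\varphi)|\ge c\Phi-C\Theta_0$.

Let $S=(K+2)s$ and $\Pi=\Omega_\varepsilon\cap((0,S)\times(0,2S))$. Since $\sigma(1,\varphi)=0$, we may subtract any constant from $u_\varepsilon$ in $\sigma(u_\varepsilon,\varphi)$. Inequality (5) holds with $S$ in place of $\delta$, and $W\lesssim\lambda S^p$ on $(0,S)$. Therefore
$$|\sigma(u_\varepsilon,\varphi)|\lesssim\lambda S^{p+1}\|\nabla u_\varepsilon\|_{L^2(\Pi)}\lesssim\vartheta^{p+1}(e+\Phi).$$
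Now (21) yields
$$\Phi\le C\big(e+\Theta_0+\vartheta^{p+1}\Phi\big),$$
with $C$ independent of $\vartheta$. Fix $\vartheta$ small enough to absorb the last term. Then $\Phi\lesssim e$, which completes the proof of Theorem 1. ∎
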